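\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\newtheorem{example}[theorem]{\indent\sc Example}
\numberwithin{equation}{section}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Neighborhoods of a torus leaf]
{An elementary proof of Koike's theorem on neighborhoods of a torus leaf}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of Koike's theorem on plurisubharmonic functions near an elliptic leaf of a holomorphic foliation on a surface.
For parabolic holonomy we write down a strictly plurisubharmonic function, so that Ueda theory is not needed.
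For holonomy with small cycles we use the three circles theorem and Cauchy's estimate.
The latter argument also shows, without hedgehogs, that the line bundle of the leaf is not semi-positive when the holonomy is not linearizable.
\end{abstract}

\section{Introduction}

Consider a smooth elliptic curve $C$ in a smooth complex surface $X$, and suppose that $C$ is a leaf of a non-singular holomorphic foliation $\mathcal{F}$ defined near $C$.
Following \cite{K}, we impose two conditions:
$(1)$ some neighborhood $W$ of $C$ has a holomorphic submersion $\pi\colon W\to C$ which restricts to the identity on $C$;
$(2)$ for suitable generators $\gamma_1,\gamma_2$ of $\pi_1(C,*)$ and a suitable transversal coordinate $\xi$, the holonomy is
\[
{\rm Hol}_C(\gamma_1)(\xi)=\xi,\qquad {\rm Hol}_C(\gamma_2)(\xi)=f(\xi)=\tau\xi+O(\xi^2)\quad(\tau\neq0).
\]
We write $f^k$ for the iterates of $f$, and psh for plurisubharmonic.

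The purpose of this paper is to simplify the proof of the following result.

\begin{theorem}[{\cite[Theorem 1.1]{K}}]\label{thm:main}
Let $(C,X,\mathcal{F},f)$ be as above. \\
$(i)$ Suppose that $f$ is a rational function with an attracting, repelling or Siegel fixed point at $0$, or more generally that $f$ is linearizable at $0$.
Then for some neighborhood $W'$ of $C$ there is a pluriharmonic function $\Phi$ on $W'\setminus C$ with $\Phi(p)=-\log{\rm dist}\,(p,C)+O(1)$ as $p\to C$, and $C$ has a fundamental system of pseudoflat neighborhoods. \\
$(ii)$ Suppose that $\tau$ is a root of unity and that $f^k\neq{\rm id}$ for all $k\geq1$.
Then $C$ has a fundamental system of strongly pseudoconcave neighborhoods. \\
$(iii)$ Suppose that $f$ is a polynomial of degree at least $2$ and that every punctured neighborhood of $0$ contains a whole periodic cycle of $f$.
Let $W'$ be a neighborhood of $C$ and let $\psi\colon W'\to(-\infty,\infty]$ be continuous, and psh on $W'\setminus C$.
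Then $\psi$ is bounded above near $C$.
\end{theorem}

The bound on the degree in $(iii)$ is tacit in \cite{K}, and it is necessary (Example \ref{ex:linear}).

Let us compare our proof with the earlier ones.
Part $(i)$ is a direct consequence of linearization, and here we follow \cite{K}.

For $(ii)$, Koike shows by successive changes of coordinate that some Ueda class of $(C,X)$ is non-zero, and then applies Ueda's theorem on curves of finite type \cite[Theorem 1]{U}.
The later accounts \cite{KO} and \cite[\S4]{KT} rest on the same theorem.
We replace both steps by the formula \eqref{eq:u} and the determinant of a $2\times2$ matrix.
The idea of taking the squared modulus of a function with a pole along $C$ comes from Ueda's proof, and our pole $\xi^{-n}$ is the usual first approximation to a Fatou coordinate.
The point is that in the present setting no further normalization is needed: linear interpolation between $\xi^{-n}$ and $f(\xi)^{-n}$ is already accurate enough.

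For $(iii)$, Koike constructs a leaf which comes from the boundary and accumulates on a repelling cycle, and compares $\psi$ on it with a barrier made from the Green function of $f$.
Ueda removed the barrier by parametrizing this leaf by a punctured disc \cite[Remark 3.4]{K}.
Koike and Ogawa \cite[Theorem 1.5]{KO} extended $(iii)$ to all non-linearizable irrationally indifferent germs, using P\'erez-Marco's theory of hedgehogs \cite{P2}.
We keep Koike's use of a small repelling cycle, and our argument is closest to Ueda's.
However, we neither linearize at the cycle nor construct a leaf.
We observe that the maxima of $\psi$ on circles in the leaves form a convex sequence along every orbit of $f$.
If $\psi$ is unbounded, this forces each point near $0$ either to have a bounded forward orbit or to have a backward orbit tending to $0$ (Lemma \ref{lem:key}).
Near a repelling cycle this is absurd.

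The motivation in \cite{K} was the semi-positivity of the line bundle $[C]$ defined by $C$.
For this application the same lemma makes periodic cycles unnecessary.
Let $\sigma$ be the canonical section of $[C]$.

\begin{corollary}\label{cor:main}
Suppose that the germ $f$ is not linearizable.
Let $h$ be a singular Hermitian metric on $[C]$ with semi-positive curvature such that $|\sigma|_h$ is continuous near $C$.
Then $|\sigma|_h$ has no zero on $C$; that is, $h$ is at least as singular as $|\sigma|^{-2}$.
In particular, $[C]$ has no $C^\infty$ Hermitian metric with semi-positive curvature.
\end{corollary}

This contains \cite[Corollary 1.2 $(ii)$]{K}.
Its last assertion is due to Koike and Ogawa \cite[Corollary 1.6]{KO}, whose proof uses hedgehogs.

In \S2 we set up coordinates near $C$ and state the three classical facts that we use.
The theorem and the corollary are proved in \S3, and \S4 contains examples.

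\section{Description of $(C,X)$ and classical facts}

\subsection{Coordinates near $C$}

The following is the suspension model of \cite[\S2]{K}, obtained here from a flow.

\begin{proposition}\label{prop:model}
Let $p_0\in C$.
There are $\omega_1\in{\rm i}\mathbb{R}\setminus\{0\}$, $\omega_2\in 1+{\rm i}\mathbb{R}$, $R>0$ and a local biholomorphism
\[
j\colon\{|\re w|<2\}\times\{|\xi|<R\}\to X
\]
with $j(0,0)=p_0$ and $j^{-1}(C)=\{\xi=0\}$, whose only identifications are those generated by
\begin{equation}\label{eq:j}
j(w+\omega_1,\xi)=j(w,\xi),\qquad j(w+\omega_2,\xi)=j(w,f(\xi)).
\end{equation}
\end{proposition}

\begin{proof}
Write $C=\mathbb{C}/(\mathbb{Z}\omega_1+\mathbb{Z}\omega_2)$, with origin $p_0$ and with $\omega_k$ corresponding to $\gamma_k$.
Rescaling the coordinate $w$ of $\mathbb{C}$ makes $\omega_1$ imaginary and $\re\omega_2=1$.
Near $C$ the leaves are transverse to the fibers of $\pi$, so $\partial/\partial w$ lifts to a holomorphic vector field tangent to $\mathcal{F}$.
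A change of transversal only conjugates the holonomy, so we may take $\xi$ in $(2)$ to be a coordinate on the fiber $\pi^{-1}(p_0)$.

Let $j(w,\xi)$ be the image of the point $\xi$ of this fiber under the flow at time $w$.
As the flow preserves the compact curve $C$, this is defined for $w$ in any given disc once $\xi$ is small.
The map $j(w,\cdot)$ embeds a small disc in the fiber over $[w]$, so $j$ is a local biholomorphism.
The flow at time $\omega_k$ is the holonomy along $\gamma_k$, which gives \eqref{eq:j}; the first relation extends $j$ to the whole strip.
Finally, if $j(w,\xi)=j(w',\xi')$, applying $\pi$ gives $w=w'+a\omega_1+b\omega_2$ with $a,b\in\mathbb{Z}$, and then $\xi'=f^b(\xi)$ by \eqref{eq:j} and the injectivity of $j(w',\cdot)$.
\end{proof}

Put $s:=\re w$.
By the proposition, a function $F(s,\xi)$, given for $s$ near $[0,1]$ and small $\xi\neq0$, defines a function on $W'\setminus C$ for some neighborhood $W'$ of $C$ provided that
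\begin{equation}\label{eq:glue}
F(s+1,\xi)=F(s,f(\xi))\qquad\text{for $s$ near $0$}.
\end{equation}
For $0\leq s\leq1$, the distance from $j(w,\xi)$ to $C$ is comparable to $|\xi|$.

\subsection{Classical facts}

\begin{itemize}
\item[(A)] The germ $f$ is linearizable if $|\tau|\neq1$.
It is also linearizable if $|\tau|=1$ and the iterates $f^k$ $(k\geq0)$ are defined and uniformly bounded on a neighborhood of $0$ \cite[\S\S II.2, II.3, II.6]{CG}.
\item[(B)] (Fatou) A polynomial of degree at least $2$ has only finitely many non-repelling cycles \cite[Theorem III.2.7]{CG}.
\item[(C)] (Three circles theorem) The maximum of a subharmonic function on the circle $|z|=e^x$ of an annulus is a convex function of $x$.
\end{itemize}

\section{Proof}

\subsection*{Proof of Theorem \ref{thm:main}}

\subsubsection*{Proof of Theorem \ref{thm:main} $(i)$}

Attracting, repelling and Siegel fixed points are linearizable by (A), so we may assume $f(\xi)=\tau\xi$.
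The function
\[
\Phi:=-\log|\xi|-s\log|\tau|
\]
satisfies \eqref{eq:glue}, is pluriharmonic and has the required growth.
Since $d\Phi\neq0$, the neighborhoods $C\cup\{\Phi>a\}$ have smooth Levi-flat boundary for large $a$, and they shrink to $C$.
\qed

\subsubsection*{Proof of Theorem \ref{thm:main} $(ii)$}

It suffices to find a smooth strictly psh function $\rho$ on some $W'\setminus C$ which tends to $\infty$ along $C$.
Indeed, inside a fixed compact neighborhood of $C$, the sets $C\cup\{\rho>a\}$, for large regular values $a$, are then the required neighborhoods.

We may assume $\tau=1$.
For if $\tau^q=1$, pull back by $\pi$ the $q$-sheeted covering of $C$ corresponding to $\langle\gamma_1,\gamma_2^q\rangle$.
This gives an unramified covering of $W$ which satisfies $(1)$ and $(2)$ with holonomy $f^q$, and a function $\rho$ upstairs yields one downstairs by summing over the sheets.

Thus $f(\xi)=\xi+A\xi^{n+1}+O(\xi^{n+2})$ with $n\geq1$ and $A\neq0$.
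Set
\[
t(\xi):=\xi^{-n},\qquad \delta:=t\circ f-t.
\]
Then $\delta$ is holomorphic at $0$, with $c:=\delta(0)=-nA\neq0$.
Since $f(\xi)-\xi=O(\xi^{n+1})$, we have $\delta\circ f-\delta=O(\xi^{n+1})$.
Choose a smooth real function $\beta(s)$ equal to $0$ near $s=0$ and to $s-1$ near $s=1$, and define
\begin{equation}\label{eq:u}
u:=t+s\,\delta+\beta(s)\,(\delta\circ f-\delta),\qquad \rho:=|u|^2.
\end{equation}
For $s$ near $0$,
\[
u(s+1,\cdot)=t+(s+1)\delta+s(\delta\circ f-\delta)=t\circ f+s\,\delta\circ f=u(s,f(\cdot)).
\]
So $\rho$ satisfies \eqref{eq:glue}, and clearly $\rho\to\infty$ as $\xi\to0$.

Off $C$ we use $(t,w)$ as local holomorphic coordinates.
The function $u$ is holomorphic in $t$, and $\partial_w$ and $\partial_{\bar w}$ both act on $u$ and $\bar u$ as $\frac12\partial_s$.
Moreover $u-t$ is holomorphic at $\xi=0$ and $\partial_t=-\frac1n\xi^{n+1}\partial_\xi$.
Hence, uniformly for $0\leq s\leq1$ as $\xi\to0$,
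\[
u_t\to1,\qquad u_s\to c,\qquad u=O(\xi^{-n}),\qquad u_{st},\,u_{ss}=O(\xi^{n+1}).
\]
It follows that
\begin{align*}
\rho_{t\bar t}&=|u_t|^2\to1,\\
\rho_{t\bar w}&=\tfrac12\,(u_t\bar u_s+u_{st}\bar u)\to\tfrac12\,\bar c,\\
\rho_{w\bar w}&=\tfrac12\,\bigl(|u_s|^2+\re(u_{ss}\bar u)\bigr)\to\tfrac12\,|c|^2.
\end{align*}
The limit of the Levi matrix has positive diagonal entries and determinant $|c|^2/4>0$.
Therefore $\rho$ is strictly psh for small $\xi\neq0$.
\qed

\subsubsection*{Proof of Theorem \ref{thm:main} $(iii)$}

We begin with a lemma valid for any germ $f$.
Let $\psi\colon W'\to(-\infty,\infty]$ be continuous, and psh on $W'\setminus C$, and suppose that $\psi(p_0)=\infty$ for some $p_0\in C$.
Take $j$ as in Proposition \ref{prop:model}, with $R$ so small that its image lies in $W'$, and put
\[
v(\xi):=\max_{\re w=0}\psi(j(w,\xi))\qquad(0<|\xi|<R).
\]
Then $v$ is finite and continuous, and $v(\xi)\geq\psi(j(0,\xi))\to\infty$ as $\xi\to0$.
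From now on $f^{-1}$ is the local inverse of $f$ fixing $0$.
Choose $r<r'<R$ so small that $f$ and $f^{-1}$ are injective on $D':=\{|\xi|\leq r'\}$, map $D:=\{|\xi|\leq r\}$ into $D'$, and are inverse to each other on $D$.

\begin{lemma}\label{lem:key}
There is an open disc $B\subset D$ centered at $0$ such that every $\xi\in B\setminus\{0\}$ has at least one of the following properties: \\
$(a)$ $f^k(\xi)\in D$ for all $k\geq0$. \\
$(b)$ There is $\varepsilon>0$ such that $f^{-k}(\xi)\in D$ and $v(f^{-k}(\xi))\geq v(\xi)+k\varepsilon$ for all $k\geq0$. In particular $f^{-k}(\xi)\to0$.
\end{lemma}

\begin{proof}
For $\xi\in D\setminus\{0\}$, the function $w\mapsto\psi(j(w,\xi))$ is subharmonic on the annulus $\{|\re w|<2\}/\mathbb{Z}\omega_1$.
By \eqref{eq:j}, its maximum on the circle $\re w=\pm1$ is $v(f^{\pm1}(\xi))$.
So (C) gives
\begin{equation}\label{eq:convex}
2v(\xi)\leq v(f(\xi))+v(f^{-1}(\xi)).
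\end{equation}
Let $M$ be the maximum of $v$ on $\{r\leq|\xi|\leq r'\}$, and choose $B$ so that $v>M$ on $B\setminus\{0\}$.

Let $\xi\in B\setminus\{0\}$, and let $g$ be $f$ or $f^{-1}$.
We claim that if $\varepsilon:=v(g(\xi))-v(\xi)\geq0$, then the whole orbit $g^k(\xi)$ $(k\geq0)$ stays in $D$, and $v$ increases by at least $\varepsilon$ at each step.
Indeed, suppose that $\xi,\dots,g^k(\xi)$ lie in $D$ and that the step from each of them increases $v$ by at least $\varepsilon$.
Then $g^{k+1}(\xi)$ is a point of $D'$ where $v>M$, so it lies in $D$.
By \eqref{eq:convex} at this point, the next increment is again at least $\varepsilon$.

If $v(f^{-1}(\xi))>v(\xi)$, the claim gives $(b)$.
Otherwise $v(f(\xi))\geq v(\xi)$ by \eqref{eq:convex}, and the claim gives $(a)$.
\end{proof}

\begin{proof}[End of proof of Theorem \ref{thm:main} $(iii)$]
Suppose that $\psi$ is not bounded above near $C$.
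By continuity and compactness, $\psi=\infty$ at some point of $C$, so Lemma \ref{lem:key} applies.
By hypothesis $B\setminus\{0\}$ contains infinitely many cycles, and by (B) one of them is repelling.
Let $\eta$ be a point of this cycle and $m$ its period, so that $\mu:=(f^m)'(\eta)$ satisfies $|\mu|>1$.

The cycle is attracting for $f^{-1}$.
Hence, on a small disc around $\eta$, backward orbits tend to the cycle and not to $0$.
So $(b)$ fails on this disc, and $(a)$ gives $|f^{km}|\leq r$ there for all $k\geq0$.
By Cauchy's estimate the derivatives $(f^{km})'(\eta)=\mu^k$ are bounded, a contradiction.
\end{proof}

\subsection*{Proof of Corollary \ref{cor:main}}

Near $C$, the function $\psi:=-\log|\sigma|_h^2$ is continuous with values in $(-\infty,\infty]$, and it is psh off $C$.
Suppose that it is infinite at a point of $C$, and apply Lemma \ref{lem:key}.
The local weights of $h$ are psh, hence locally bounded above, so $v(\xi)\leq-2\log|\xi|+O(1)$ on $D\setminus\{0\}$.
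In case $(b)$ we would therefore have $|f^{-k}(\xi)|=O(e^{-k\varepsilon/2})$.
This is impossible: $|\tau|=1$ by (A), so the ratio $|f^{-k-1}(\xi)|/|f^{-k}(\xi)|$ tends to $1$.
Thus $(a)$ holds throughout $B$, and $f$ is linearizable by (A), contrary to assumption.
The last assertion follows because $|\sigma|_h$ vanishes on $C$ when $h$ is smooth.
\qed

\begin{remark}
P\'erez-Marco \cite{P1} proved that no orbit of a germ with an irrationally indifferent fixed point converges to that point, apart from the constant orbit.
If one grants this deep theorem, then $(b)$ never occurs for such germs.
Lemma \ref{lem:key} and (A) then give the conclusion of Theorem \ref{thm:main} $(iii)$ for all non-linearizable ones, which recovers \cite[Theorem 1.5]{KO} under conditions $(1)$ and $(2)$.
The proofs above do not use this.
\end{remark}

\section{Some examples}

\begin{example}
The germ $f(\xi)=\xi/(1+\xi)$ is the holonomy in Serre's ruled surface; see \cite[Example 4.1]{K}.
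Here $t=1/\xi$ and $\delta\equiv1$, so \eqref{eq:u} becomes $\rho=|\xi^{-1}+\re w|^2$, whose Levi matrix in the coordinates $(t,w)$ is constant.
The proof of Theorem \ref{thm:main} $(ii)$ says that every germ $f\neq{\rm id}$ tangent to the identity behaves asymptotically in the same way.
\end{example}

\begin{example}
For $f(\xi)=\xi+\xi^2$, the function $\rho$, extended by $\infty$ on $C$, is continuous, psh off $C$ and unbounded.
So the hypothesis on cycles in Theorem \ref{thm:main} $(iii)$ cannot simply be dropped.
Alternative $(b)$ of Lemma \ref{lem:key} does occur here: it holds for small $\xi>0$, whose forward orbits escape.
\end{example}

\begin{example}\label{ex:linear}
The polynomial $f(\xi)=\tau\xi$ has cycles in punctured neighborhoods of $0$ exactly when $\tau$ is a root of unity.
In that case $\psi=-\log|\xi|$ is well defined, pluriharmonic off $C$ and unbounded.
Hence degree one must be excluded in Theorem \ref{thm:main} $(iii)$.
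\end{example}

\end{document}
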